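# Approximation of Finite-Horizon and Cost-Bounded Objectives for Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov decision processes (MDPs) combine nondeterministic choice with probabilistic branching. Their transitions often consume a bounded resource, such as time or money. When the bound is written in binary, exact optimisation is EXPTIME-complete for a finite horizon, and PSPACE-hard for a cost budget even without cycles. This paper gives a deterministic fully polynomial-time approximation scheme (FPTAS) for the maximal and the minimal expected non-negative reward collected within a budget. The MDP may have cycles, the error is relative, and the budget is not relaxed. The scheme also returns a near-optimal deterministic policy whose decisions change at only polynomially many budget values. We derive approximation schemes for finite-horizon rewards, for cost-bounded reachability, and for costs given by distribution oracles. The last result answers a question of Jiang and Zhao on the stochastic unbounded knapsack problem.

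## 1. Introduction

Markov decision processes are the standard model of sequential decisions under uncertainty [16]. Two of their basic objectives involve a bound: the expected reward within $H$ steps, and the probability of reaching a goal at total cost at most $B$. Both can be computed by unfolding the bound into the state space [16, 19], but the unfolding is exponential in the length of $H$ or $B$.

For exact answers, this blow-up is well understood. Papadimitriou and Tsitsiklis [15] raised the complexity of the finite-horizon problem. Balaji et al. [2] proved that deciding whether a first action is optimal is EXPTIME-complete, even for step-bounded reachability. Haase and Kiefer [8] proved that cost-bounded reachability is PSPACE-hard already for acyclic MDPs. These results leave open whether the two objectives can be approximated in polynomial time.

The positive results known to us need further assumptions. Tseng's algorithms [18] are logarithmic in $H$, but depend on a contraction factor staying away from one. Rounding a monotone value function to a few levels gives approximation schemes for stochastic dynamic programs [9], for counting knapsack solutions [6] and for risk-averse routing [11]. This method loses accuracy in every step, so it needs a polynomial bound on the number of steps. Exponentially many steps have been handled for the stochastic unbounded knapsack problem, which has a single decision state. Li and Yuan [13] approximate its maximisation version with an enlarged capacity. Jiang and Zhao [12] give an FPTAS for its minimisation version and ask for a PTAS or FPTAS for maximisation. For general finite-horizon MDPs with $n$ states, stationary policies are known to be optimal up to a factor $n^{O(n)}$ [14].

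A small example shows the difficulty. Let $B=4^k$. A first transition costs $B-2^k$. It leads to a loop in which each attempt costs one unit and reaches the goal with probability $2^{-k}$. The goal is reached within the budget with probability about $1-1/e$. Lowering the budget by a fraction $2^{-k}$ makes this probability zero, so costs cannot be rounded relative to $B$. Successful paths are typically exponentially long, so they cannot be treated step by step. Replacing the first transition by a series of coin flips with different costs adds the counting of knapsack solutions to the problem.

This paper gives an FPTAS for both objectives. We start from an idea in the analysis of Markov automata by Guck, Hatefi, Hermanns, Katoen and Timmer [7]. Since delays in that model are memoryless, questions about time reduce to untimed stochastic shortest path (SSP) problems. A time bound is handled in slices, each of which is an untimed problem whose terminal values come from the next slice. We carry this over to costs by making them memoryless: a small cost $c$ is replaced by a payment of $\sigma$ with probability about $c/\sigma$. Everything between two payments is then one SSP problem, however many steps it takes.

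No fixed $\sigma$ works in the example. We therefore start with $\sigma=1$ and double it after every polynomially many payments. The main new ingredient is Lemma 3.3, which justifies the doubling. Once a path has spent an amount $d$ many times over, its remaining budget can be shifted by $d$ with a small relative change in expected value.

Several other ingredients are borrowed. Memoryless substitutes for a deadline appear in Carr [4], and random rounding of small sizes in [13]. We store value functions as in [6, 9]. Our policy construction is modelled on the sup-convolutions used for viscosity solutions [5]. Related horizon-independent perturbation bounds were proved for reinforcement learning in [14, 20].

**Organisation of the paper.** Section 2 fixes the model. Section 3 presents the scheme for cost-bounded rewards. Section 4 applies it to finite-horizon and reachability objectives and shows its limits. Section 5 treats general cost distributions, and Section 6 concludes. The longer proofs are in the appendix.

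## 2. Preliminaries

### 2.1. Cost MDPs

**Definition 2.1 (Cost MDP).** A *cost MDP* is a tuple $\mathcal M=(S,\mathit{Act},\mathbf P,r)$, where $S$ is a set of $n$ states and each state $s$ has a finite nonempty set $\mathit{Act}(s)$ of actions. Each $\alpha\in\mathit{Act}(s)$ has

- a finitely supported rational distribution $\mathbf P(s,\alpha)$ over *outcomes* $(t,c)\in S\times\mathbb N$, with successor $t$ and cost $c$, and
- a rational reward $r(s,\alpha)\in[0,1]$.

All numbers are written in binary, and $|\mathcal M|$ is the length of the description. Larger rewards can be scaled into $[0,1]$. Let $p$ be the least positive probability and $r_{\min}$ the least positive reward, with $r_{\min}=1$ if there is none.

### 2.2. Paths

In step $k=0,1,\dots$ of a path, an action is chosen in state $s_k$, its reward $r_k$ is earned, and an outcome $(s_{k+1},c_k)$ is drawn. We write $C_k=c_0+\dots+c_{k-1}$.

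Throughout, cost MDPs are assumed to be *non-Zeno*: there is no nonempty $X\subseteq S$ in which every state has an action with all outcomes in $X\times\{0\}$. Cycles of cost zero are allowed, provided that no policy can stay in them forever. By the usual attractor argument, a positive cost then occurs within any $n$ steps with probability at least $p^n$. The expected number of steps up to and including the next positive cost is thus at most
$$\Lambda=n\,p^{-n}.$$

### 2.3. Policies

A general policy may use the whole history and may randomise. A *budget policy* $D$, started with budget $b$, plays the action $D(s_k,b-C_k)$ in step $k$. An *interval policy* is a budget policy given by a partition of $\{0,\dots,B\}$ into intervals, with one stationary deterministic policy for each interval. Policies of this form are studied for one-counter MDPs in [1].

### 2.4. Stochastic shortest path problems

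We only need SSP problems of the following kind: a finite MDP with non-negative step rewards and terminal rewards, in which every policy terminates almost surely. The maximal expected total reward is the unique solution of the Bellman equation, and likewise the minimal one. Any stationary policy that attains the optimum in this equation is optimal. The values and such a policy can be computed in polynomial time by linear programming [3, 16].

## 3. Cost-bounded reward objectives

We treat maximisation and minimisation together. Let $\xi=1$ if $\operatorname{opt}=\max$, and $\xi=-1$ if $\operatorname{opt}=\min$. For $b\in\mathbb Z$, define
$$v^D(s,b)=\mathbb E_{s,D}\Big[\sum_{k:\,C_k\le b}r_k\Big],\qquad v(s,b)=\operatorname*{opt}_D\,v^D(s,b).$$

**Theorem 3.1.** *Given a cost MDP $\mathcal M$, an integer $B\ge1$ and $\varepsilon\in(0,1)$, a deterministic algorithm computes step functions $\tilde v(s,\cdot)$ and an interval policy $D$ such that*
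$$|\tilde v(s,b)-v(s,b)|\le\varepsilon\,v(s,b)\qquad\text{and}\qquad|v^D(s,b)-v(s,b)|\le\varepsilon\,v(s,b)$$
*for all $s\in S$ and $0\le b\le B$. Its running time is polynomial in $|\mathcal M|$, $\log B$ and $1/\varepsilon$.*

The rest of this section develops the algorithm. We may assume that $1/\varepsilon$ is an integer, at least $2$.

### 3.1. Fixpoint characterisation

The function $v(s,\cdot)$ is nondecreasing and vanishes on negative budgets. For $b\ge0$, every policy has $v^D(s,b)\le(b+1)\Lambda$. Unfolding the budget gives an SSP problem, so
$$v(s,b)=\operatorname*{opt}_{\alpha\in\mathit{Act}(s)}\Big\{r(s,\alpha)\,\mathbf 1[b\ge0]+\sum_{t,c}\mathbf P(s,\alpha)(t,c)\,v(t,b-c)\Big\}\tag{1}$$
for every integer $b$. Fix a budget policy $D^*$ that attains the optimum in (1) everywhere. It is used only in the analysis.

The first lemma allows us to absorb exponentially small absolute errors.

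**Lemma 3.2.** *If $v(s,b)>0$, then $v(s,b)\ge\gamma$, where $\gamma=p^n r_{\min}$.*

For an integer $d\ge1$, the *$d$-milestones* of a path are the times
$$\tau_0=0,\qquad\tau_{l+1}=\min\{k: C_k\ge C_{\tau_l}+d\}.$$
They are almost surely finite.

**Lemma 3.3 (Budget shift).** *Let $K\ge1$ be an integer, and run $D^*$ from state $s$ with budget $x\in\mathbb Z$. There is a stopping time $\rho$ with $1\le\rho\le\tau_{K+n}$ such that*
$$\mathbb E\,\big|v(s_\rho,x-C_\rho-\xi d)-v(s_\rho,x-C_\rho)\big|\le\frac nK\,v(s,x).$$

The lemma assumes no continuity of $v$, and a shift at a badly chosen time may destroy the whole value. However, shifts at different milestones in the same state measure the growth of one monotone function over disjoint intervals. Their effects therefore have a bounded sum, and one of them is small.

### 3.2. Discretisation

We use the following parameters:
$$L=\lfloor\log_2B\rfloor+1,\qquad V=10B\Lambda,\qquad m=\Big\lceil\log_2\frac{80BV}{\varepsilon\gamma}\Big\rceil,$$
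$$K=\frac{8nL}{\varepsilon},\qquad\eta=\frac1{50K},\qquad M=\frac m\eta,\qquad N=\frac M\eta,\qquad\beta=(1+\eta)^{-M}.$$
The integers $L,m,K,M,N$ are polynomially bounded, and $e^{-m}\le\beta\le2^{-m}$.

The discretised model has *layers* $j=0,1,\dots$, grouped into *stages* of $N$ layers. Layer $j$ has the *grain* $\sigma_j=2^{\lfloor j/N\rfloor}$. Its *margin* is $\mu_j=2M\sigma_j$ if $j$ is the last layer of a stage, and $\mu_j=0$ otherwise. A cost $c$ is *large* in layer $j$ if $2c>\sigma_j$, and *small* otherwise. Put
$$\big(q_j(c),\hat c_j(c)\big)=\begin{cases}(1,\;c)&\text{if $c$ is large,}\\ \big((1+\eta)^{\xi}\,c/\sigma_j,\;\sigma_j\big)&\text{if $c$ is small.}\end{cases}$$

**Definition 3.4 (Discretised MDP).** The configurations of $\widehat{\mathcal M}$ are triples $(s,j,y)$ of a state, a layer and an integer *virtual budget*. The process stops if $y<0$. Otherwise an action $\alpha$ is chosen, $r(s,\alpha)$ is earned, and $(t,c)$ is drawn from $\mathbf P(s,\alpha)$. With probability $q_j(c)$ a *tick* occurs, and the next configuration is
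$$(t,\;j+1,\;y-\hat c_j(c)-\xi\mu_j).$$
Without a tick, the next configuration is $(t,j,y)$.

Large costs are thus paid exactly, and small costs are paid in whole grains. The first stage involves no rounding. Both the factor $(1+\eta)^\xi$ and the margins work against the controller.

Let $B_0=B$ and $B_{j+1}=B_j-\lceil\sigma_j/2\rceil-\xi\mu_j$, and let $J$ be the least index with $B_J<0$. Transitions preserve the condition $y\le B_j$, and we only consider configurations that satisfy it. The process therefore stops by layer $J$. Since $N\ge8M$, we have $B-B_j\ge\frac14\sum_{i<j}\sigma_i$. This gives
$$J\le NL,\qquad J\le5B,\qquad\sum_{j<J}\sigma_j\le4B+\sigma_{J-1}\le5B.\tag{2}$$

A step of positive cost in layer $j$ ticks with probability at least $1/(2\sigma_j)$. Under any policy, that layer therefore lasts at most $2\sigma_j\Lambda$ steps in expectation. Let $U_j(s,y)$ be the optimal expected total reward of $\widehat{\mathcal M}$ from $(s,j,y)$. By (2), $0\le U_j\le V$.

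**Theorem 3.5.** *For all $s\in S$ and $0\le b\le B$,*
$$\xi\,U_0(s,b)\ \ge\ \xi\,(1-\xi n/K)^L\,v(s,b)-2L\beta V.$$

So the controller loses little by moving to $\widehat{\mathcal M}$. The way back to $\mathcal M$ is the subject of Section 3.4.

### 3.3. Reduction to SSP problems

Let $Q(t,y)\ge0$ be terminal values for layer $j+1$. For $0\le y\le B_j$, define $\Omega_j(Q)(\cdot,y)$ as the solution $w$ of
$$w(s)=\operatorname*{opt}_{\alpha}\Big\{r(s,\alpha)+\sum_{t,c}\mathbf P(s,\alpha)(t,c)\Big[(1-q_j(c))\,w(t)+q_j(c)\,Q\big(t,y-\hat c_j(c)-\xi\mu_j\big)\Big]\Big\}.\tag{3}$$
For $y<0$, set $\Omega_j(Q)(\cdot,y)=0$. Equation (3) describes an SSP problem with $n$ non-terminal states, which ends at the first tick. We have $U_J=0$ and $U_j=\Omega_j(U_{j+1})$.

The value of a fixed policy in this SSP problem is a non-negative constant plus an average of values of $Q$. Hence $\Omega_j$ preserves monotonicity in $y$, and for all $a\ge1$ and $a'\ge0$,
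$$Q\le aQ'+a'\quad\Longrightarrow\quad\Omega_j(Q)\le a\,\Omega_j(Q')+a'.\tag{4}$$

Let $\delta=\varepsilon/(8J)$ and $\Gamma=\{0\}\cup\{\beta(1+\delta)^k:k\in\mathbb N\}$. The algorithm sets $\tilde U_J=0$ and proceeds backwards. It puts
$$W_j=\Omega_j(\tilde U_{j+1})$$
and obtains $\tilde U_j$ by rounding $W_j$ to $\Gamma$, downwards if $\xi=1$ and upwards if $\xi=-1$. The larger of $W_j$ and $\tilde U_j$ is at most $1+\delta$ times the smaller, plus $\beta$. Since $(1+\delta)^J\le e^{\varepsilon/8}\le2$, induction with (4) gives
$$\begin{aligned}\tilde U_j\le W_j\le U_j&\le e^{\varepsilon/8}\,\tilde U_j+2J\beta&&\text{if }\xi=1,\\ U_j\le W_j\le\tilde U_j&\le e^{\varepsilon/8}\,U_j+2J\beta&&\text{if }\xi=-1.\end{aligned}\tag{5}$$

In particular $\tilde U_j\le3V$. Each $\tilde U_j(s,\cdot)$ is thus a nondecreasing function with $O(\delta^{-1}\log(V/\beta))$ values. We store only its jumps. Each jump is found by binary search on $y$, with one linear program per query. The coefficients of these programs come from $\mathcal M$, the $q_j(c)$ and $\Gamma\cap[0,3V]$, so their length is polynomial and does not grow from layer to layer. All the $\tilde U_j$ are therefore computed in polynomial time.

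### 3.4. Interval policies

A policy for $\widehat{\mathcal M}$ depends on the layer and the virtual budget. We now replace these by the true remaining budget.

For $j<J$, split $\{0,\dots,B_j\}$ into the maximal intervals on which the vector $\tilde U_j(\cdot,y)$ is constant. The *anchor* of an interval is its left end if $\xi=1$, and its right end if $\xi=-1$. Let $Y_j$ be the set of anchors. For $y\in Y_j$, let $D_{j,y}$ be a stationary policy attaining the optimum in the instance of (3) that defines $W_j(\cdot,y)$.

If the true budget is $b$, we call $\xi(b-y)$ the *slack* of the virtual budget $y$. A small slack is penalised as follows. Let $g$ be the piecewise linear function with breakpoints at the integers and $g(k)=(1+\eta)^{-k}$ for $k\in\mathbb Z$. Let $f=\max\{\beta,\min\{1,g\}\}$. For $j\ge N$, put $f_j(z)=f(z/\sigma_j)$. For $j<N$, put $f_j(z)=1$ if $z<0$ and $f_j(z)=\beta$ otherwise. The *penalty* in layer $j\le J$ is
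$$\varphi_j(z)=V\big(f_j(z)+(J-j)\beta\big).$$
It is positive and nonincreasing in $z$, and at least $V$ for $z<0$.

**Definition 3.6 (Induced policy).** For $0\le b\le B$, let
$$F(s,b)=\max_{j<J,\ y\in Y_j}\Big\{\xi\,W_j(s,y)-\varphi_j\big(\xi(b-y)\big)\Big\}.$$
The *induced policy* plays $D(s,b)=D_{j,y}(s)$, where $(j,y)$ is the lexicographically first maximiser.

The maximum ranges over polynomially many functions of $b$, each with at most $M+2$ affine pieces. Cutting $\{0,\dots,B\}$ at their breakpoints and pairwise crossings gives a description of $D$ as an interval policy, in polynomial time.

For use in Section 5, we state the guarantee in a slightly more general form. Let $\mathcal M^\circ$ be a cost MDP with the same states, actions and rewards as $\mathcal M$. It *dominates* $\mathcal M$ if, for each state and action, its outcome $(t,c^\circ)$ can be coupled with the outcome $(t,c)$ of $\mathcal M$ so that the successors agree and $\xi c^\circ\le\xi c$. In particular, $\mathcal M$ dominates itself.

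**Theorem 3.7.** *In every cost MDP that dominates $\mathcal M$, the induced policy satisfies*
$$\xi\,v^D(s,b)\ \ge\ F(s,b)\ \ge\ \xi\,\tilde U_0(s,b)-(J+1)\beta V$$
*for all $s\in S$ and $0\le b\le B$.*

Together, Theorems 3.5 and 3.7 and the bounds (5) show that $\tilde U_0$ and $v^D$ approximate $v$ up to a small relative error and an absolute error below $\gamma$. Lemma 3.2 removes the absolute error, which yields Theorem 3.1 (Appendix E).

## 4. Finite-horizon and reachability objectives

For a horizon $H$, give every transition cost one and start with budget $H-1$. A discount factor is modelled by moving, with the complementary probability, to a sink without reward.

**Corollary 4.1.** *For MDPs with non-negative rewards, a rational discount factor in $(0,1]$ and a horizon $H$ in binary, the maximal and the minimal expected $H$-step reward admit an FPTAS. The policy returned runs polynomially many stationary deterministic policies in sequence, each for a prescribed number of steps.*

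For reachability of a set $G$, give each goal state a single action of reward one, leading to a sink with a loop of cost one. All other rewards are zero. Then $v(s,B)$ is the optimal probability of reaching $G$ at cost at most $B$. The non-Zeno condition concerns only the states outside $G$. It follows from the assumption in [8] that every policy reaches the goal almost surely.

**Corollary 4.2.** *The maximal and the minimal probability of reaching $G$ in a cost MDP at cost at most $B$ admit an FPTAS, which also returns a near-optimal interval policy.*

The dependence on $1/\varepsilon$ cannot be replaced by a polynomial in $\log(1/\varepsilon)$ unless $\mathrm P=\mathrm{PSPACE}$. Indeed, comparing the maximal probability with a threshold is PSPACE-hard for acyclic MDPs, where that probability is a rational number with a known denominator of polynomial length [8].

Monotonicity in the budget is also essential. It fails when a reward is paid only at the horizon, and then no approximation scheme is possible unless $\mathrm P=\mathrm{NP}$.

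**Proposition 4.3.** *For every constant $\kappa\in(7/8,1)$, it is NP-hard to approximate within a factor $\kappa$ the maximal probability of being in $G$ after exactly $H$ steps, where $H$ is written in binary.*

## 5. Objectives with general cost distributions

In routing and packing problems, a cost may have exponentially many possible values. In an *implicit cost MDP*, the successor probabilities are listed explicitly, but the cost of each transition $(s,\alpha,t)$ is given by an oracle for its distribution function $\Phi$ on $\mathbb N$. The oracle returns fractions whose numerator and denominator have at most $\ell$ bits. We keep the non-Zeno assumption.

**Theorem 5.1.** *Theorem 3.1 holds for implicit cost MDPs. The running time and the number of oracle calls are polynomial in the length of the explicit data, $\ell$, $\log B$ and $1/\varepsilon$.*

This covers adaptive routing with a deadline in graphs with cycles and arbitrary independent integer travel times. It also covers any nonincreasing utility $u\ge0$ of the arrival cost that vanishes beyond $B$. For this, normalise $u(0)=1$ and insert before the goal a transition with $\Phi(c)=u(B-c)$ for $0\le c\le B$.

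In the *stochastic unbounded knapsack problem*, each item type has a profit and a distribution of integer sizes, not identically zero. Items are chosen adaptively, with repetition, and sizes are revealed on insertion. The first item that overflows the capacity earns nothing and ends the process. To model this, take a central state with one action per type $i$. The action has the size of the item as its cost and leads to a state $t_i$. That state pays the profit of type $i$ and returns to the centre at cost zero. Theorem 5.1 now answers the question from [12].

**Corollary 5.2.** *Maximising the expected profit in the stochastic unbounded knapsack problem admits an FPTAS, with no increase in capacity.*

## 6. Conclusion

We have shown that finite-horizon and cost-bounded objectives with non-negative rewards admit an FPTAS when all numbers are in binary, and that they have near-optimal interval policies of polynomial size. The algorithm solves polynomially many SSP problems on the original state space. It uses $O(n^2L^3m/\varepsilon^2)$ layers with large constants, and we make no claim about its practical performance. Reducing this number and extending the analysis to two-player games are natural next steps.

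## References

1. M. Ajdarów, J. C. A. Main, P. Novotný, M. Randour. Taming infinity one chunk at a time: concisely represented strategies in one-counter MDPs. *ICALP*, 2025.
2. N. Balaji, S. Kiefer, P. Novotný, G. A. Pérez, M. Shirmohammadi. On the complexity of value iteration. *ICALP*, 2019.
3. D. P. Bertsekas, J. N. Tsitsiklis. An analysis of stochastic shortest path problems. *Math. Oper. Res.* 16, 1991.
4. P. Carr. Randomization and the American put. *Rev. Financial Studies* 11, 1998.
5. M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. AMS* 27, 1992.
6. P. Gopalan, A. Klivans, R. Meka, D. Štefankovič, S. Vempala, E. Vigoda. An FPTAS for #Knapsack and related counting problems. *FOCS*, 2011.
7. D. Guck, H. Hatefi, H. Hermanns, J.-P. Katoen, M. Timmer. Analysis of timed and long-run objectives for Markov automata. *LMCS* 10(3:17), 2014.
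8. C. Haase, S. Kiefer. The odds of staying on budget. *ICALP*, 2015.
9. N. Halman, D. Klabjan, C.-L. Li, J. Orlin, D. Simchi-Levi. Fully polynomial time approximation schemes for stochastic dynamic programs. *SIAM J. Discrete Math.* 28, 2014.
10. J. Håstad. Some optimal inapproximability results. *J. ACM* 48, 2001.
11. D. Hoy, E. Nikolova. Approximately optimal risk-averse routing policies via adaptive discretization. *AAAI*, 2015.
12. Z. Jiang, H. Zhao. An FPTAS for stochastic unbounded min-knapsack problem. arXiv:1903.00547, 2019.
13. J. Li, W. Yuan. Stochastic combinatorial optimization via Poisson approximation. *STOC*, 2013.
14. Y. Li, R. Wang, L. F. Yang. Settling the horizon-dependence of sample complexity in reinforcement learning. *FOCS*, 2021.
15. C. H. Papadimitriou, J. N. Tsitsiklis. The complexity of Markov decision processes. *Math. Oper. Res.* 12, 1987.
16. M. L. Puterman. *Markov Decision Processes*. Wiley, 1994.
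17. L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.
18. P. Tseng. Solving H-horizon, stationary Markov decision problems in time proportional to log(H). *Oper. Res. Lett.* 9, 1990.
19. M. Ummels, C. Baier. Computing quantiles in Markov reward models. *FoSSaCS*, 2013.
20. Z. Zhang, X. Ji, S. S. Du. Horizon-free reinforcement learning in polynomial time: the power of stationary policies. *COLT*, 2022.

## Appendix A. Proof of Lemma 3.2

Consider the states $s$ for which $v(s,\cdot)$ is not identically zero. Let $b_s$ be the least budget with $v(s,b_s)>0$, and put $w_s=v(s,b_s)$ and $\alpha_s=D^*(s,b_s)$. By monotonicity, it suffices to show $w_s\ge\gamma$.

Draw an edge $s\to t$ if $\alpha_s$ has an outcome $(t,c)$ with $v(t,b_s-c)>0$. In that case $b_t\le b_s-c$, and (1) gives $w_s\ge p\,w_t$. If a state $t$ with $r(t,\alpha_t)>0$ is reachable from $s$ in this graph, then $w_s\ge p^{n-1}r_{\min}\ge\gamma$.

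Suppose that no such state is reachable. Among the states reachable from $s$, take those with minimal $b_t$. Let $X$ consist of those among them with maximal $w_t$. For $t\in X$, equation (1) expresses $w_t$ as an average of terms $v(t',b_t-c)$. By minimality of $b_t$, a positive term has $c=0$ and $b_{t'}=b_t$, so it equals $w_{t'}\le w_t$. All terms must therefore equal $w_t$. Thus all outcomes of $\alpha_t$ lie in $X\times\{0\}$, which contradicts the non-Zeno assumption. ∎

## Appendix B. Proof of Lemma 3.3

Write $x_k=x-C_k$ and
$$I_k=|v(s_k,x_k-\xi d)-v(s_k,x_k)|.$$
Call a milestone a *repeat* if its state has occurred at an earlier milestone, and let $\rho_l$ be the $l$-th repeat. This is a stopping time. At most $n$ milestones are not repeats, so $1\le\rho_l\le\tau_{K+n}$ for $l\le K$.

Fix a path and a state $t$, and let $k_0<k_1<\cdots$ be the milestones at which the state is $t$. Then $x_{k_{i+1}}\le x_{k_i}-d$. The number $I_{k_i}$ is the increase of $v(t,\cdot)$ over $[x_{k_i}-d,x_{k_i}]$ if $\xi=1$, and over $[x_{k_i},x_{k_i}+d]$ if $\xi=-1$. In both cases, the intervals with $i\ge1$ have disjoint interiors and lie in $(-\infty,x_{k_0}]$. As $v(t,\cdot)$ is non-negative and nondecreasing,
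$$\sum_{i\ge1}I_{k_i}\le v(t,x_{k_0}).$$

By (1), the process $v(s_k,x_k)$ is a non-negative supermartingale. The first milestone $k_0$ in state $t$ is a stopping time, possibly infinite. Hence $\mathbb E[v(t,x_{k_0});\,k_0<\infty]\le v(s,x)$. Summing over $t$ gives
$$\sum_{l=1}^K\mathbb E\,I_{\rho_l}\le n\,v(s,x).$$
Take $\rho=\rho_l$ for an index $l$ with the smallest term. ∎

## Appendix C. Proof of Theorem 3.5

Let $\lambda=1-\xi n/K$. Put $\Delta_0=0$ and $\Delta_i=4M2^i$ for $i\ge1$. We prove by downward induction on $i$, for $iN\le J$, that all $s$ and all $y\le B_{iN}$ satisfy
$$\xi\Big(U_{iN}(s,y)-\lambda^{L-i}\,v(s,y-\xi\Delta_i)\Big)\ge-2(L-i)\beta V.\tag{6}$$
The theorem is the case $i=0$.

If $y<0$, then $U_{iN}(s,y)=0$ and the left side is non-negative for either sign. So let $y\ge0$, which implies $iN<J$ and $i<L$. Put
$$\sigma=2^i,\qquad d=10M\sigma,\qquad x=y-\xi\Delta_i,\qquad\lambda'=\lambda^{L-i-1}.$$

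**The coupled process.** Take $\rho$ from Lemma 3.3 for $s,x,d,K$, and define
$$x_k=x-C_k-\xi d\,\mathbf 1[k\ge\rho].$$
Run $\mathcal M$ from $s$, playing $D^*(s_k,x_k)$ in step $k$. Up to time $\rho$, this is the process of Lemma 3.3. Use the same actions and outcomes, with fresh coins for the ticks, to run $\widehat{\mathcal M}$ from $(s,iN,y)$. Denote its configurations by $(s_k,j_k,y_k)$.

Among the first $k$ steps, let $\sigma A_k$ be the sum of the small costs, and let $Z_k$ count the ticks caused by small costs. Let $T$ be the first time $k$ at which $|Z_k-A_k|>4M$, or $y_k<0$, or $N$ ticks have occurred. Then $\mathbb E\,T<\infty$. We say that the run *fails* if $|Z_T-A_T|>4M$.

**Failure has probability at most $2\beta$.** A Bernoulli variable $I$ with mean $q$ satisfies $\mathbb E\,e^{\theta I}\le\exp((e^\theta-1)q)$. So for every real $\theta$, the process
$$\exp\big(\theta Z_k-(e^\theta-1)(1+\eta)^\xi A_k\big),$$
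stopped at $T$, is a non-negative supermartingale starting at one. Apply the maximal inequality with threshold $e^{\eta M}$ for $\theta=\eta$ and for $\theta=-\eta$. Use $e^\eta-1\le\eta(1+\eta)$ and $1-e^{-\eta}\ge\eta/(1+\eta)$. Outside an event of probability at most $2e^{-\eta M}\le2\beta$, we obtain
$$Z_T<M+(1+\eta)^2A_T\qquad\text{and}\qquad A_T<(1+\eta)^2(M+Z_T).$$
Recall that $Z_T\le N=M/\eta$. If $A_T\le Z_T$, the first bound gives $Z_T-A_T<(3+\eta)M$. The second gives $A_T-Z_T<((1+\eta)^2+2+\eta)M$. Both are below $4M$, so the run does not fail.

**The shift precedes the end of the stage.** Suppose that the run does not fail and has $N$ ticks at time $T$. Then
$$\sum_{k<T}\min\{c_k,\sigma\}\ \ge\ \sigma A_T+(N-Z_T)\frac\sigma2\ \ge\ \Big(\frac N2-4M\Big)\sigma=(25K-4)M\sigma.$$
The steps between two consecutive $d$-milestones contribute less than $d+\sigma\le11M\sigma$ to a sum of this form. Since $\rho\le\tau_{K+n}$ and $n\le K$, the steps before $\rho$ contribute less than $22KM\sigma$. As $K\ge8$, it follows that $\rho\le T$.

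**Two expectation bounds.** Put
$$R=\sum_{k<T}r_k,\qquad R'=\sum_{k<T}r_k\,\mathbf 1[x_k\ge0],\qquad U^T=U_{j_T}(s_T,y_T),\qquad v^T=v(s_T,x_T).$$
Optional stopping applies below because increments are bounded and $\mathbb E\,T<\infty$. The Bellman equation of $\widehat{\mathcal M}$ gives, for any choice of actions,
$$\xi\,U_{iN}(s,y)\ge\xi\,\mathbb E[R+U^T].\tag{7}$$
By (1), the process $\sum_{l<k}r_l\mathbf 1[x_l\ge0]+v(s_k,x_k)$ is a martingale plus the single jump caused by the shift at time $\rho$. Lemma 3.3 bounds the expected absolute size of that jump by $(n/K)\,v(s,x)$. Hence
$$\xi\,\mathbb E[R'+v^T]\ge\xi\lambda\,v(s,x).\tag{8}$$

**Comparison along a path.** Apart from the margin, the amount charged in the first $k$ steps is $C_k+\sigma(Z_k-A_k)$. For $k<T$, and for $k=T$ if the run does not fail, this differs from $C_k$ by at most $\Delta_i$. For $i=0$ this holds because $Z_k=A_k=0$. At these times,
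$$\xi(y_k-x_k)\ge d\,\mathbf 1[k\ge\rho]-2M\sigma\,\mathbf 1[j_k=(i+1)N].\tag{9}$$

If $\xi=1$, then $R\ge R'$ and $\lambda'\le1$. If $\xi=-1$, then (9) gives $x_k\ge y_k\ge0$ for $k<T$, so $R=R'$, and $\lambda'\ge1$. In both cases,
$$\xi(R-\lambda'R')\ge0.$$
For the terminal values we distinguish three cases.

(i) *The run fails.* If $\xi=1$, then $x_T\le B$ and so $\lambda'v^T\le V$. If $\xi=-1$, we use $U^T\le V$. Thus $\xi(U^T-\lambda'v^T)\ge-V$.

(ii) *The run does not fail and has fewer than $N$ ticks.* Then $y_T<0$ and $U^T=0$. If $\xi=1$, then $x_T<0$ by (9). For either sign, $\xi(U^T-\lambda'v^T)\ge0$.

(iii) *The run does not fail and has $N$ ticks.* This can happen only if $(i+1)N\le J$, so the induction hypothesis is available. Since $\rho\le T$, inequality (9) gives $\xi(y_T-x_T)\ge8M\sigma=\Delta_{i+1}$. By monotonicity, $\xi\,v(s_T,y_T-\xi\Delta_{i+1})\ge\xi\,v^T$. Hence $\xi(U^T-\lambda'v^T)\ge-2(L-i-1)\beta V$.

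Case (i) has probability at most $2\beta$. Taking expectations and using (7) and (8), we get
$$\xi\,U_{iN}(s,y)\ \ge\ \lambda'\,\xi\,\mathbb E[R'+v^T]-2(L-i)\beta V\ \ge\ \xi\lambda^{L-i}v(s,x)-2(L-i)\beta V.$$
This is (6). ∎

## Appendix D. Proof of Theorem 3.7

We first show that a step does not increase the expected penalty.

**Lemma D.1.** *Let $j<J$, $z\in\mathbb Z$ and $c\in\mathbb N$, and write $q=q_j(c)$ and $\hat c=\hat c_j(c)$. Then*
$$(1-q)\,\varphi_j(z-\xi c)+q\,\varphi_{j+1}\big(z+\xi(\hat c-c)+\mu_j\big)\le\varphi_j(z).$$

*Proof.* We have $f_{j+1}(u+\mu_j)\le f_j(u)$ for all $u$. Within a stage, the two sides agree. At the end of a stage, $\mu_j=M\sigma_{j+1}$, so the left side is $\beta$ for $u\ge0$, while the right side is $1$ for $u<0$. It thus suffices to prove
$$(1-q)f_j(z-\xi c)+q\,f_j\big(z+\xi(\hat c-c)\big)\le f_j(z)+q\beta.$$
This is immediate if $c$ is large or zero, which covers all $j<N$.

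Otherwise, put $u=(z-\xi c)/\sigma_j$ and $\omega=c/\sigma_j\le1/2$, so that $q=(1+\eta)^\xi\omega$. We must show
$$(1-q)f(u)+q\,f(u+\xi)\le f(u+\xi\omega)+q\beta.\tag{10}$$
Let $I$ be the unit interval with ends $u$ and $u+\xi$. On $I$, the absolute slope of $g$ lies in $[a,(1+\eta)a]$ for some $a>0$. Consequently,
$$\begin{aligned}g(u)-g(u+\omega)&\le(1+\eta)a\omega=qa\le q\big(g(u)-g(u+1)\big)&&\text{if }\xi=1,\\ g(u-\omega)-g(u)&\ge a\omega=q(1+\eta)a\ge q\big(g(u-1)-g(u)\big)&&\text{if }\xi=-1.\end{aligned}$$
So $g$ satisfies (10) even without the term $q\beta$. The same holds for $\min\{1,g\}$, since $\min\{1,\cdot\}$ is concave and nondecreasing. This proves (10) if $I\subseteq(-\infty,M]$, where $f=\min\{1,g\}$.

In the remaining case $I\subseteq[M-1,\infty)$, where $f$ is $\eta\beta$-Lipschitz. The left side of (10) then exceeds $f(u+\xi\omega)$ by at most $(\omega+q)\eta\beta\le3q\eta\beta\le q\beta$. ∎

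We turn to the theorem. Its second inequality follows by taking $j=0$ and the anchor $y$ of the interval containing $b$. The slack is then non-negative, so the penalty is $(J+1)\beta V$. Moreover, $\xi W_0(s,y)\ge\xi\tilde U_0(s,y)=\xi\tilde U_0(s,b)$.

For the first inequality, evaluate $v^D$ in a dominating MDP $\mathcal M^\circ$. If $\xi=-1$, its costs are at least those of $\mathcal M$ under the coupling, so $v^D\le(B+1)\Lambda\le V$. Define
$$\zeta(s,b)=\max\{0,\,F(s,b)-\xi v^D(s,b)\}\quad\text{for }0\le b\le B,\qquad\zeta(s,b)=0\quad\text{for }b<0.$$

Fix $s$ and $0\le b\le B$, with maximiser $(j,y)$ and action $\alpha=D(s,b)$. Draw coupled outcomes $(t,c)$ and $(t,c^\circ)$, and let $b'=b-c^\circ$. Use $(t,c)$ to perform a step of $\widehat{\mathcal M}$ from $(s,j,y)$ to $(t,j',y')$. Let $X=\tilde U_{j+1}(t,y')$ if a tick occurs, and $X=W_j(t,y)$ otherwise. Put
$$\Psi=\xi X-\varphi_{j'}\big(\xi(b'-y')\big).$$
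By (3), $W_j(s,y)=r(s,\alpha)+\mathbb E X$. Since $\xi b'\ge\xi(b-c)$ and penalties are nonincreasing, Lemma D.1 gives
$$F(s,b)\le\xi\,r(s,\alpha)+\mathbb E\,\Psi.\tag{11}$$

We claim that $\Psi\le\xi v^D(t,b')+\zeta(t,b')$ always holds.

(i) *Both $b'$ and $y'$ are non-negative.* It suffices to show $\Psi\le F(t,b')$. Without a tick, $\Psi$ is one of the terms defining $F(t,b')$. After a tick, $j+1<J$ because $0\le y'\le B_{j+1}$. Let $y''\in Y_{j+1}$ be the anchor of the interval containing $y'$. Then $\xi X\le\xi W_{j+1}(t,y'')$, and $y''$ has at least the slack of $y'$. So again $\Psi\le F(t,b')$.

(ii) *One of them is negative, and $\xi=1$.* If $y'<0$, then $X=0$. If $b'<0\le y'$, the slack is negative, so the penalty is at least $V$, and $X\le V$ by (5). Either way, $\Psi\le0\le v^D(t,b')$.

(iii) *One of them is negative, and $\xi=-1$.* If $b'<0$, then $\Psi\le0=-v^D(t,b')$. If $y'<0\le b'$, the slack is negative, so $\Psi\le-V\le-v^D(t,b')$.

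This proves the claim. Since $v^D(s,b)=r(s,\alpha)+\mathbb E\,v^D(t,b')$, inequality (11) now gives $\zeta(s,b)\le\mathbb E\,\zeta(t,b')$. The function $\zeta$ is bounded and vanishes on negative budgets, which are reached almost surely. Iterating the inequality therefore yields $\zeta=0$. ∎

## Appendix E. Proof of Theorem 3.1

Compute $\tilde U_0$ and the induced policy $D$. By Sections 3.3 and 3.4, this takes polynomial time. Put
$$\varepsilon_1=(4LV+2J)\beta,\qquad\varepsilon_2=(J+1)\beta V.$$
By (2), the bound $L\le B$ and the choice of $m$, we have $\varepsilon_1+\varepsilon_2\le20BV\beta\le\varepsilon\gamma/4$.

As $nL/K=\varepsilon/8$, Theorem 3.5 and (5) give
$$\begin{aligned}\tilde U_0&\ge e^{-\varepsilon/8}(1-\varepsilon/8)\,v-\varepsilon_1&&\text{if }\xi=1,\\ \tilde U_0&\le e^{\varepsilon/4}\,v+\varepsilon_1&&\text{if }\xi=-1.\end{aligned}$$
Combining this with Theorem 3.7 and the optimality of $v$, we obtain
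$$\xi v\ \ge\ \xi v^D\ \ge\ \xi\tilde U_0-\varepsilon_2\ \ge\ \xi v-\frac\varepsilon2\,v-\frac{\varepsilon\gamma}4.\tag{12}$$
Both $\tilde U_0$ and $v^D$ thus differ from $v$ by at most $\varepsilon v/2+\varepsilon\gamma/4$. By Lemma 3.2, this is at most $3\varepsilon v/4$ wherever $v>0$.

It remains to treat the zeros of $v$. Since $\varepsilon\le1/2$, we have $\tilde U_0\le\gamma/8$ where $v=0$, and $\tilde U_0\ge5\gamma/8$ elsewhere. Let $\tilde v$ be $\tilde U_0$ with all values below $\gamma/2$ replaced by zero. For $\xi=1$ we are done, because $0\le v^D\le v$.

For $\xi=-1$, read off from $\tilde v$ the largest integer $z_s\le B$ with $v(s,z_s)=0$. If $z_s\ge0$, equation (1) provides an action of reward zero whose outcomes all satisfy $z_s-c\le z_t$. Such an action is found by inspection. Let $D$ play it in $s$ for all budgets $b\le z_s$, which adds at most $n$ intervals. The modified policy agrees with the old one until the zero set of $v$ is entered, and earns nothing afterwards. Its value is therefore no larger than before, and is zero wherever $v$ is. ∎

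## Appendix F. Proof of Proposition 4.3

Fix $\kappa'\in(7/8,\kappa)$. By [10], it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which no assignment satisfies more than a fraction $\kappa'$ of the clauses. We encode assignments by residues, as in [17]. For a formula with $k$ variables, let $\pi_1,\dots,\pi_k$ be the first $k$ primes and $H=\pi_1\cdots\pi_k$. An integer $b$ makes variable $i$ true if and only if $\pi_i$ divides $b$. By the Chinese remainder theorem, every assignment is encoded by some $0\le b<H$.

For each clause, build a deterministic cycle whose length is the product of the primes of its variables. This length is polynomial in $k$. Put a position of the cycle into $G$ if its residues satisfy the clause. In the initial state, which is not in $G$, the controller may either wait or move to position zero of a uniformly random cycle.

If $b$ steps remain after this move, the probability of ending in $G$ is the fraction of clauses satisfied by $b$. The controller can choose any $0\le b<H$. The optimal probability is therefore the largest fraction of clauses that can be satisfied simultaneously. ∎

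## Appendix G. Proof of Theorem 5.1

Let $\mathcal M$ be the implicit cost MDP, with value function $v$. Costs above $B$ may be replaced by $B+1$, so all supports are finite. Put $\theta=\varepsilon/(16n)$.

**An explicit model.** For each distribution function $\Phi$, round the odds $o=\Phi/(1-\Phi)$ to an integer power $o'$ of $1+\theta$, downwards if $\xi=1$ and upwards if $\xi=-1$. Values $\Phi\in\{0,1\}$ are kept. This defines a distribution function $\Phi'$ with $O(\ell/\theta)$ jumps, which can be located by binary search. Since $|o-o'|\le\theta\min\{o,o'\}$,
$$|\Phi-\Phi'|=\frac{|o-o'|}{(1+o)(1+o')}\le\theta\min\{\Phi',\,1-\Phi'\}.\tag{13}$$

Let $\mathcal M'$ be the resulting explicit cost MDP, with value function $v'$. It has polynomial size. It is non-Zeno, since $\Phi'(0)=1$ if and only if $\Phi(0)=1$. The quantile coupling shows that $\mathcal M$ dominates $\mathcal M'$. Any policy for $\mathcal M'$ can be imitated in $\mathcal M$ by sampling the coupled costs, so $\xi v\ge\xi v'$.

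**The value changes little.** For $x\ge0$, write
$$v(t,x-c)=\sum_{u=0}^{x}\big(v(t,u)-v(t,u-1)\big)\,\mathbf 1[c\le x-u].$$
The coefficients are non-negative, so (13) implies
$$\big|\mathbb E_{\Phi'}v(t,x-c)-\mathbb E_{\Phi}v(t,x-c)\big|\le\theta\min\Big\{\mathbb E_{\Phi'}v(t,x-c),\ \ v(t,x)-\mathbb E_{\Phi'}v(t,x-c)\Big\}.\tag{14}$$

Run the optimal budget policy $D^*$ of $\mathcal M$ in $\mathcal M'$, starting from $(s,b)$. Let $x_k=b-C_k$, let $\mathcal F_k$ be the history up to $s_k$, and define
$$e_k=r_k\mathbf 1[x_k\ge0]+\mathbb E\big[v(s_{k+1},x_{k+1})\mid\mathcal F_k\big]-v(s_k,x_k),\qquad\mathcal E=\mathbb E\sum_k|e_k|.$$
The $e_k$ are bounded and vanish once $x_k<0$, so $\mathcal E$ is finite. The process
$$\sum_{l<k}\big(r_l\mathbf 1[x_l\ge0]-e_l\big)+v(s_k,x_k)$$
is a martingale. It follows that the expected reward of this run differs from $v(s,b)$ by at most $\mathcal E$. It also follows that every stopping time $\nu$ satisfies
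$$\mathbb E[v(s_\nu,x_\nu);\,\nu<\infty]\le v(s,b)+\mathcal E.\tag{15}$$

By (1), $|e_k|$ is at most the average over the successor $t$ of the left side of (14), taken at $x=x_k$. Let $\nu_t=\min\{k\ge1:s_k=t\}$. We use the first term of the minimum in (14) if $k<\nu_t$, and the second otherwise. This choice is determined by $\mathcal F_k$. Therefore
$$\mathcal E\le\theta\sum_t\mathbb E\Big[v(t,x_{\nu_t})+\sum_{k\ge\nu_t,\ s_{k+1}=t}\big(v(t,x_k)-v(t,x_{k+1})\big);\ \nu_t<\infty\Big].$$
By monotonicity and telescoping, the inner sum is at most $v(t,x_{\nu_t})$. With (15), we get $\mathcal E\le2n\theta\,(v(s,b)+\mathcal E)$, and so $\mathcal E\le\varepsilon\,v(s,b)/4$. Thus $\xi v'\ge\xi v-\varepsilon v/4$. Together with $\xi v\ge\xi v'$, this gives
$$|v'-v|\le\varepsilon v/4.$$
In particular, $v$ and $v'$ have the same zeros.

**The algorithm.** Apply Theorem 3.1 to $\mathcal M'$ with accuracy $\varepsilon/2$. The returned values differ from $v$ by at most $(\varepsilon/2)v'+\varepsilon v/4\le\varepsilon v$.

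Since $\mathcal M$ dominates $\mathcal M'$, Theorem 3.7 also applies when the induced policy is evaluated in $\mathcal M$. Wherever $v>0$, the last two inequalities of (12) and Lemma 3.2 give
$$\xi v^D\ge\xi v'-\frac\varepsilon2\,v'\ge\xi v-\varepsilon v.$$
For $\xi=-1$, the modification on the zero set in Appendix E remains valid in $\mathcal M$, because larger costs preserve the condition $z_s-c\le z_t$. ∎
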